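\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\F}{F^s_{p,q}}
\newcommand{\bF}{\mathbf{F}^s_{p,q}}
\newcommand{\id}{{\rm id}}
\newcommand{\rf}[1]{{(\ref{#1})}}
\newcommand{\norm}[1]{{\left\| {#1} \right\|}}
\newcommand{\seq}[1]{{[\![ #1 ]\!]}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\title{Bi-Lipschitz maps in the Triebel-Lizorkin scale: the sharp range for composition and inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the Lipschitz functions in $\F$ are stable under composition with bi-Lipschitz maps of the same space, and these maps are stable under inversion. On bounded open sets with the measure density condition we find the exact range among all $s>0$, $0<p<\infty$ and $0<q\le\infty$. For $p,q\ge1$ it contains every $s>0$, integer or not, which proves a conjecture of Prats on uniform domains. For $p,q\ge 1$ we also find the exact range in which the open set needs no regularity at all.
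\end{abstract}

\section{Introduction}

Let $\Omega_1\subset\R^d$ be a bounded open set and let $f:\Omega_1\to\Omega_2\subset\R^d$ be a bi-Lipschitz bijection. We write $\F(\Omega)$ for the restriction to $\Omega$ of the Triebel-Lizorkin space $\F(\R^d)$, with the quotient quasi-norm, and $\bF=\F\cap C^{0,1}$. Lipschitz conditions always refer to the Euclidean distance. This paper is about the implications
\begin{align}
f\in\bF(\Omega_1)\mbox{ and } g\in\bF(\Omega_2)&\implies g\circ f\in\F(\Omega_1),\label{eqComp}\\
f\in\bF(\Omega_1)&\implies f^{-1}\in\F(\Omega_2).\label{eqInv}
\end{align}

Prats \cite[Theorem 1.1]{Prats} proved both for bounded Lipschitz domains, $1\le p<\infty$, $1\le q\le\infty$ and non-integer $s$. He attributed the restriction on $s$ to his use of first-order differences, and he conjectured that the result extends to uniform domains. We remove the restriction and prove the conjecture in a larger class of sets. Call $\Omega$ \emph{regular} if $|\Omega\cap B(x,t)|\ge c\,t^d$ for some $c>0$, all $x\in\Omega$ and all $0<t\le1$. Uniform domains, John domains and interior corkscrew domains are regular.

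\begin{theorem}\label{theoRegular}
Let $0<s<\infty$, $0<p<\infty$, $0<q\le\infty$, and let $\Omega_1\subset\R^d$ be a nonempty bounded regular open set. Then \rf{eqComp} and \rf{eqInv} hold for every bi-Lipschitz $f$ and every $g$ if and only if
\begin{equation}\label{eqRange}
s<1,\qquad\mbox{or}\quad s=1\mbox{ and }q>\frac d{d+1},\qquad\mbox{or}\quad s>\max\Big\{1,\frac dp-d\Big\}.
\end{equation}
In that case $\norm{f^{-1}}_{\F(\Omega_2)}\le C(1+\norm f_{\F(\Omega_1)})$ and
$$\norm{g\circ f}_{\F(\Omega_1)}\le C\norm g_{\F(\Omega_2)}+C\norm g_{C^{0,1}(\Omega_2)}\big(1+\norm f_{\F(\Omega_1)}\big),$$
where $C$ depends on the indices, on $\Omega_1$ and on the bi-Lipschitz constant of $f$. Outside \rf{eqRange} the implication \rf{eqComp} fails, and so does \rf{eqInv} if $d\ge2$.
\end{theorem}

Note that \rf{eqRange} is no restriction when $p,q\ge1$. For these indices we can also say exactly when the assumption on $\Omega_1$ may be dropped.

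\begin{theorem}\label{theoArbitrary}
Let $0<s<\infty$, $1\le p<\infty$ and $1\le q\le\infty$. Then \rf{eqComp} and \rf{eqInv} hold for every bounded open set $\Omega_1\subset\R^d$, every bi-Lipschitz $f$ and every $g$ if and only if
$$s<1+\frac1p,\qquad\mbox{or}\quad \F(\R^d)\subset C^{0,1}(\R^d),\qquad\mbox{or}\quad d=1.$$
\end{theorem}

The embedding holds precisely when $s>1+d/p$ or $(s,p)=(1+d,1)$. Our counterexamples in Theorem \ref{theoArbitrary} concern \rf{eqInv}, and we do not determine the range of \rf{eqComp} alone on arbitrary sets. They are disconnected, but they can be made connected if $s<1+(d-1)/p$, see Remark \ref{remConnected}.

The approach to the conjecture suggested in \cite{Prats} is to find an extension operator bounded on both $L^\infty$ and $\F$. We need neither such an operator nor a characterization by differences. We invert the partial sums of the wavelet expansion of $f$ wherever they are close to an invertible affine map, and we glue the results into a series of atoms. This is done in Section \ref{secMain}. Section \ref{secArbitrary} deals with arbitrary sets, and Section \ref{secExamples} contains the counterexamples.

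Besides \cite{Prats}, several cases were known. For Sobolev spaces of integer order see \cite{CHK}, and \cite{MRS} for local results over rearrangement invariant spaces. Diffeomorphisms of class $H^s$ with $s>1+d/2$ are treated in \cite{IKT}. For one-dimensional results that allow integer $s$, see \cite{BMS,APS}.

We borrow a number of ideas. The splitting into a linearized term and a better remainder follows Bony and Alinhac \cite{Bony,Alinhac}. That interpolation with an $L^\infty$ bound improves the index $q$ is known from \cite[Theorem 2.2.5]{RS} and \cite{BrezisMironescu}, and it is central in \cite{Prats}. Shvartsman \cite{Shvartsman} described the traces of $\F$ on regular sets by local polynomial approximation for $p>1$, $q\ge1$, and we use the Remez inequality as he does. Lemma \ref{lemCutoff} is a discrete relative of the smooth truncation of potentials in \cite[Chapter 3]{AH}. The threshold $1+1/p$ is familiar from the map $u\mapsto|u|$, see \cite{BourdaudMeyer}, and counterexamples for intrinsic Sobolev spaces on bad domains appear in \cite{MN}.

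\subsection{Notation}
We write $A\lesssim B$ if $A\le CB$, and subscripts indicate extra parameters on which $C$ depends. For $j\ge0$, $\D_j$ is the family of half-open dyadic cubes of side $2^{-j}$, and $E_j$ is the operator of averaging over them. \emph{Whenever a generation $j$ is under discussion, $t$ stands for $2^{-j}$.} A cube $Q$ has center $c_Q$ and side $\ell(Q)$. We put $M_rg=(M|g|^r)^{1/r}$, where $M$ is the non-centered maximal operator over cubes.

For a sequence $b=(b_j)_{j\ge0}$ of nonnegative functions let
$$\seq b:=\big\|(2^{j(s-1)}b_j)_j\big\|_{L^p(\ell^q)}.$$
A family of numbers $(b_Q)$ is identified with the sequence $b_j=\sum_{Q\in\D_j}b_Q\chi_Q$. By the Fefferman-Stein inequality, $\seq{(M_rb_j)_j}\lesssim\seq b$ if $r<\min\{p,q\}$. Since a geometric sum is comparable to its largest term,
\begin{equation}\label{eqSets}
\seq{(\chi_{Z_j})_j}^p\approx\sum_j2^{j(s-1)p}|Z_j|\qquad\mbox{if }s>1.
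\end{equation}

Fix an integer $K>s+d/\min\{1,p,q\}$ and let
$$\norm u_{t,E}:=\max_{|\alpha|\le K}t^{|\alpha|-1}\sup_E|D^\alpha u|.$$
We write $\norm u'_{t,E}$ when $K$ is replaced by $K+2$, and we omit $E$ if $E=\R^d$. An \emph{atom} for $Q$ is a $C^K$ function $a$ supported in a fixed dilate of $Q$ with $\norm a_{\ell(Q)}\le1$. It is \emph{cancellative} if $\ell(Q)=1$ or if its moments up to order $K$ vanish.

\section{Composition and inverse function theorems}\label{secMain}

Both implications follow from a single statement. Let $L\ge1$, let $f,u\in\F(\Omega_1)$ with $u$ scalar and $|u|\le L$, and assume that $w:=(f,u)$ and $f^{-1}$ are $L$-Lipschitz. In all the positive cases of Theorems \ref{theoRegular} and \ref{theoArbitrary} we will show that $v:=u\circ f^{-1}\in\F(\Omega_2)$. For regular sets we will get
\begin{equation}\label{eqGoal}
\norm v_{\F(\Omega_2)}\lesssim1+\norm w_{\F(\Omega_1)},
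\end{equation}
with a constant that depends on $\Omega_1$ only through its diameter and its regularity constant.

Taking coordinate functions as $u$ gives \rf{eqInv}. The set $\Omega_2$ is bounded and open, and it is regular if $\Omega_1$ is. So we may then apply the statement to $(f^{-1},g/\norm g_{C^{0,1}})$, which gives \rf{eqComp} and the estimates in Theorem \ref{theoRegular}.

For $s<1$ there is nothing to prove, because $v$ has a compactly supported Lipschitz extension, which belongs to $\F$. From now on $s\ge1$.

\subsection{Atoms and wavelets}

\begin{theorem}[see {\cite{FJ} and \cite[Theorems 1.19 and 1.64]{Triebel}}]\label{theoAtoms}
\
\begin{enumerate}[(a)]
\item If the $a_Q$ are cancellative atoms, then $\|\sum b_Qa_Q\|_{\F}\lesssim\seq b$. No cancellation is needed if $s>d/\min\{1,p,q\}-d$.
\item The expansion of $W\in\F(\R^d)$ in a sufficiently smooth Daubechies basis has the form $W=\sum_{j\ge0}\Delta_jW$ with $\Delta_jW=\sum_{Q\in\D_j}\delta_Q\psi_Q$. Here $\psi_Q$ is a cancellative atom supported in $B(c_Q,C_w\ell(Q))$, $\norm{\psi_Q}'_{\ell(Q)}\le1$, $\delta_Q\ge0$ and $\seq\delta\lesssim\norm W_{\F}$.
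\end{enumerate}
\end{theorem}

For small $p$ or $q$ we need a substitute for (a) in which boundedness of the coefficients replaces cancellation. Its proof is deferred to the end of the section.

\begin{lemma}\label{lemNoMoments}
Let $V=\sum b_Qa_Q$, where the $a_Q$ are arbitrary atoms, $0\le b_Q\le1$, and $b_Q=0$ unless $Q$ meets a fixed ball.
\begin{enumerate}[(i)]
\item If $s=1$ and $q>d/(d+1)$, then $\norm V_{\F}\lesssim1+\seq b$.
\item If $s>\max\{1,d/p-d\}$ and $b_j\le(2^{-j(s-1)}\lambda)^{1+\epsilon}$ for some $\epsilon>0$, some function $\lambda$ and all $j$, then $\norm V_{\F}\lesssim\norm\lambda_p$.
\end{enumerate}
\end{lemma}

Let $W=(\Phi,U)$ be an extension of $w=(f,u)$ of nearly minimal norm. Expand it as in (b), with vector-valued $\psi_Q$, and write $W_j=(\Phi_j,U_j)=\sum_{k\le j}\Delta_kW$. Increasing $\delta_Q$ and shrinking $\psi_Q$, we arrange that $\delta_0\ge1$ in $\Omega_1$, while $\seq\delta\lesssim1+\norm w_{\F(\Omega_1)}$.

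Fix $0<r<\min\{1,p,q\}$ and let $\delta_j^*=M_r\delta_j\ge\delta_j$. As $\delta_j$ is constant on the cubes of $\D_j$,
\begin{equation}\label{eqSlow}
\delta_j^*(x)\lesssim(1+2^j|x-x'|)^{d/r}\delta_j^*(x'),\qquad\norm{\Delta_jW}'_{t,B(x,Nt)}\lesssim_N\delta_j^*(x).
\end{equation}
The function $W_j$ is obtained by integrating $W$ against a kernel of integral one and size $O(t^{-d})$, supported where $|x-y|\lesssim t$. Hence $W_j\to w$ at every point of the open set $\Omega_1$, and
\begin{equation}\label{eqTail}
|w-W_j|\lesssim t\,T_j\quad\mbox{in }\Omega_1,\qquad\mbox{where }T_j:=\sum_{k>j}2^{j-k}\delta_k^*.
\end{equation}

\subsection{Local inverses}\label{secLocal}
This subsection does not use the regularity of $\Omega_1$. Given $C_0\ge1$, to be chosen later, set
$$N_0=2C_0(C_0+1+6\sqrt d),\qquad N_1=N_0+C_w,\qquad N_2=C_0+2C_0(N_1+C_w),$$
and $N=2N_1+L(N_2+6\sqrt d)$. We measure the flatness of $W_j$ by
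$$\varphi_j(x):=\delta_j^*(x)+\max_{2\le i\le K+2}t^{i-1}\sup_{B(x,Nt)}|\nabla^iW_j|.$$

\begin{definition}
A point $x\in\Omega_1$ is \emph{$j$-good} if
$$|W_j(x)-w(x)|\le C_0t,\qquad|DW_j(x)|\le C_0,\qquad|D\Phi_j(x)^{-1}|\le C_0,\qquad\varphi_j(x)\le\eta.$$
\end{definition}

The small constant $\eta$ is fixed as follows. Let $x$ be $j$-good and put $W^h=(\Phi^h,U^h)=W_j-h\Delta_jW$ for $0\le h\le1$. In the norm $\norm\cdot'_{t,B(x,Nt)}$, the map $W^h$ is within $C_N\varphi_j(x)$ of the first-order Taylor polynomial of $W_j$ at $x$. We choose $\eta$ so that $|DW^h-DW_j(x)|\le1/(2C_0)$ in $B(x,Nt)$ and $|\Phi^h(x)-f(x)|\le(C_0+1)t$. By the inverse function theorem, $\Phi^h$ is then injective in $B(x,Nt)$ and has an inverse
$$\Psi^h:B(f(x),6\sqrt d\,t)\to B(x,N_0t),\qquad\mbox{with }\ \norm{\Psi^h-x}'_{t,B(f(x),6\sqrt dt)}\lesssim1.$$

Call $P\in\D_j$ \emph{active} if $2P$ meets $\Omega_2$, and let
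$$\widehat P=B(c_P,3\sqrt d\,t),\qquad X_P=f^{-1}(\widehat P\cap\Omega_2).$$
A \emph{predecessor} of $P$ is an active $P'\in\D_{j-1}$ with $2P'\cap2P\ne\emptyset$. It satisfies $\widehat P\subset\widehat{P'}$.

If $X_P$ contains a $j$-good point $x$, we define $V_P=U_j\circ\Psi^0$ on $\widehat P$. This does not depend on $x$. Indeed, the inverse based at another such point takes values in $B(x,(N_0+6\sqrt dL)t)$, where $\Phi_j$ is injective. If $X_P$ contains no $j$-good point, we let $V_P$ be a constant value taken by $v$ in $\widehat P$. In both cases
\begin{equation}\label{eqCrude}
\norm{V_P-v(y)}_{t,\widehat P}\lesssim1\qquad\mbox{for all }y\in\widehat P\cap\Omega_2.
\end{equation}

Let $\{\theta_P\}_{P\in\D_j}$ be a standard smooth partition of unity with $\theta_P$ supported in $2P$. For active $P$ put
$$z_P=\theta_PV_P\quad\mbox{if }j=0,\qquad z_P=\theta_P\sum_{P'\text{ predecessor}}\theta_{P'}(V_P-V_{P'})\quad\mbox{if }j\ge1.$$
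By \rf{eqCrude}, $\sum_{P\in\D_j}\theta_PV_P\to v$ uniformly in $\Omega_2$. Telescoping, we get
\begin{equation}\label{eqGlue}
v=\sum_{P\text{ active}}z_P\quad\mbox{in }\Omega_2,\qquad\norm{z_P}_{\ell(P)}\lesssim1.
\end{equation}

Next we single out the linear part of $V_P-V_{P'}$, which has cancellation. For a linear map $A=(A',A''):\R^d\to\R^d\times\R$ with $A'$ invertible, let $\pi(A)(\xi',\xi'')=\xi''-A''(A')^{-1}\xi'$. For $j\ge1$, call $Q\in\D_j$ \emph{admissible} if there is a $j$-good point $x_Q$ with $|x_Q-c_Q|\le N_1t$. Let $A_Q=DW_j(c_Q)$, let $\Lambda_Q$ be the first-order Taylor polynomial of $\Phi_j$ at $c_Q$, and put
$$m_Q=(\pi(A_Q)\psi_Q)\circ\Lambda_Q^{-1},\qquad m_j=\sum_{Q\in\D_j\text{ admissible}}\delta_Qm_Q.$$
We have $|A_Q|,|(A_Q')^{-1}|\le2C_0$, so $m_Q$ is supported in $B(f(x_Q),N_2t)$. Affine changes of variable preserve vanishing moments. Thus, assigning $Q$ to the cube $P\in\D_j$ that contains $f(x_Q)$, we obtain cancellative atoms $a_P$ with
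\begin{equation}\label{eqMain}
m_j=\sum_{P\in\D_j\text{ active}}b_Pa_P,\qquad b_P\lesssim\min\Big\{1,\inf_{X_P}\delta_j^*\Big\}.
\end{equation}

\begin{lemma}\label{lemCompare}
Let $P\in\D_j$ be active with predecessor $P'$, and let $x\in X_P$ be both $j$-good and $(j-1)$-good. Then
$$\norm{V_P-V_{P'}}_{t,\widehat P}\lesssim\delta_j^*(x),\qquad\norm{V_P-V_{P'}-m_j}_{t,\widehat P}\lesssim\varphi_j(x)\delta_j^*(x).$$
\end{lemma}

\begin{proof}
Let $V^h=U^h\circ\Psi^h$. On $\widehat P$ we have $V^0=V_P$, and $V^1=V_{P'}$ because $\Phi_{j-1}$ is injective in $B(x,2Nt)$. Differentiating $V^h\circ\Phi^h=U^h$ in $h$ gives
$$V_P-V_{P'}=\int_0^1\big(\pi(DW^h)\Delta_jW\big)\circ\Psi^h\,dh.$$
The first estimate follows from \rf{eqSlow}.

If the support of $\psi_Q$ meets $B(x,N_0t)$, then $Q$ is admissible. If $Q$ is admissible and the support of $m_Q$ meets $\widehat P$, then $|x_Q-x|\le L(N_2+6\sqrt d)t$. So only admissible cubes with $c_Q\in B(x,Nt)$ contribute to the integral or to $m_j$ on $\widehat P$. They are boundedly many, and $\delta_Q\lesssim\delta_j^*(x)$ for each. In $B(x,Nt)$ the derivatives of order $i\le K$ of $DW^h-A_Q$ are $O(t^{-i}\varphi_j(x))$. The identity
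$$\Psi^h-\Lambda_Q^{-1}=(A_Q')^{-1}(\Lambda_Q-\Phi^h)\circ\Psi^h$$
shows that $\|\Psi^h-\Lambda_Q^{-1}\|_{t,\widehat P}\lesssim\varphi_j(x)$. Since $\norm{\psi_Q}_t'\le1$, the chain rule gives $\|(\pi(DW^h)\psi_Q)\circ\Psi^h-m_Q\|_{t,\widehat P}\lesssim\varphi_j(x)$, and the second estimate follows.
\end{proof}

\subsection{Proof of Theorem \ref{theoRegular}: sufficiency}
Assume that $\Omega_1$ is regular. Let $n=\lfloor s\rfloor$ and
$$\omega_j:=M_rT_j+\sum_{k\le j}2^{(k-j)n}\delta_k^*.$$
Since $0\le s-1<n$, the Fefferman-Stein inequality and the boundedness on $\ell^q$ of convolution with a geometric sequence give $\seq\omega\lesssim\seq\delta$. If $s=1$ put $\mu_j=\omega_j$. If $s>1$ put
$$\lambda=\sup_k2^{k(s-1)}\omega_k,\qquad\mu_j=2^{-j(s-1)}\lambda,$$
so that $\norm\lambda_p\lesssim\seq\delta$. In both cases $\delta_j^*\le\omega_j\le\mu_j$, and $\mu_0\ge1$ in $\Omega_1$.

\begin{lemma}\label{lemGood}
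There are $\epsilon>0$ and a choice of $C_0$ such that, for $x\in\Omega_1$, we have $\varphi_j(x)\lesssim\mu_j(x)^\epsilon$ if $\mu_j(x)\le1$, and $x$ is $j$-good if $\mu_j(x)$ is below a positive constant.
\end{lemma}

\begin{proof}
We treat $N\ge1$ as a free parameter until $C_0$ has been found. Write $\mu=\mu_j(x)\le1$. By \rf{eqSlow},
\begin{equation}\label{eqHigh}
t^{i-1}|\nabla^iW_j|\lesssim_N\omega_j(x)\quad\mbox{in }B(x,Nt),\qquad n+1\le i\le K+2.
\end{equation}
By regularity, Chebyshev's inequality and \rf{eqTail}, there is a set $E\subset\Omega_1\cap B(x,t)$ with $|E|\gtrsim t^d$ on which $|w-W_j|\lesssim t\,\omega_j(x)$. If $\Pi$ is the Taylor polynomial of degree $n$ of $W_j$ at $x$, it follows that $|\Pi-w(x)|\lesssim t$ on $E$. The Remez inequality \cite{BG} bounds a polynomial on a ball $B$ by $C(d,n,|B|/|E|)$ times its supremum on $E\subset B$. Together with \rf{eqHigh} it yields
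\begin{equation}\label{eqBounded}
\norm{W_j-w(x)}'_{t,B(x,Nt)}\lesssim_N1.
\end{equation}

We claim that $\varphi_j(x)\lesssim_N\mu^\epsilon$. For $s=1$ this is \rf{eqHigh}, with $\epsilon=1$. For $s>1$ let $l\le j$ be the first index with $\mu_l(x)\le1$. Then $\mu_l(x)\approx1$, so $\mu\approx2^{(l-j)(s-1)}$ and $\delta_k^*(x)\le2^{(l-k)(s-1)}$ for all $k$. Using \rf{eqBounded} in generation $l$, for $2\le i\le K+2$ we get in $B(x,Nt)$
$$t^{i-1}|\nabla^iW_j|\lesssim_N2^{l-j}+\sum_{l<k\le j}2^{k-j}2^{(l-k)(s-1)}\lesssim2^{(l-j)\min\{1,s-1\}/2}.$$
This proves the claim with $\epsilon=\frac12\min\{1,1/(s-1)\}$.

Now take $N=1$. Estimate \rf{eqBounded} bounds $|W_j(x)-w(x)|/t$ and $|DW_j(x)|$. Let $\Lambda$ be the first-order Taylor polynomial of $\Phi_j$ at $x$, and let $\sigma$ be the least singular value of $D\Phi_j(x)$. On $E$ we have $|f-\Lambda|\lesssim t\mu^\epsilon$, so $f(E)$ lies in a $Ct\mu^\epsilon$-neighborhood of the ellipsoid $\Lambda(B(x,t))$. Therefore
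$$t^d\lesssim|f(E)|\lesssim t^d(\sigma+\mu^\epsilon),$$
and $\sigma\gtrsim1$ if $\mu$ is small. These bounds determine $C_0$, hence $N$ and $\eta$. By the claim, $\varphi_j(x)\le\eta$ once $\mu$ is small enough.
\end{proof}

\begin{proof}[Proof of \rf{eqGoal}]
If $P$ is active, then $|\widehat P\cap\Omega_2|\gtrsim|P|$ by regularity. So every function $b\ge0$ satisfies
\begin{equation}\label{eqTransfer}
\inf_{X_P}b\lesssim M_r(\chi_{\Omega_2}\,b\circ f^{-1})\quad\mbox{in }P,
\end{equation}
and the right-hand side is controlled in $L^p$ and in $L^p(\ell^q)$ by a change of variables.

Let $s=1$, $P\in\D_j$ and $x\in X_P$. If $\omega_j(x)+\omega_{j-1}(x)$ is small we use Lemmata \ref{lemGood} and \ref{lemCompare}, and otherwise we use \rf{eqGlue}. With $\omega_{-1}=0$, we get
$$\norm{z_P}_t\lesssim\min\Big\{1,\inf_{X_P}(\omega_j+\omega_{j-1})\Big\}.$$
Now \rf{eqTransfer} and Lemma \ref{lemNoMoments}(i) give \rf{eqGoal}.

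Let $s>1$. Define $\widetilde z_P$ like $z_P$, with $V_P-V_{P'}-m_j$ in place of $V_P-V_{P'}$ for $j\ge1$. Then
$$v=\sum_{j\ge1}m_j+\sum_{P\text{ active}}\widetilde z_P\quad\mbox{in }\Omega_2.$$
The first sum has norm $O(\seq\delta)$ by \rf{eqMain}, \rf{eqTransfer} and Theorem \ref{theoAtoms}. Since $\norm{m_j}_t\lesssim1$ and $\mu_{j-1}\approx\mu_j$, the same dichotomy as before gives
$$\norm{\widetilde z_P}_t\lesssim\min\Big\{1,\inf_{X_P}(2^{-j(s-1)}\lambda)^{1+\epsilon}\Big\}.$$
By \rf{eqTransfer} and Lemma \ref{lemNoMoments}(ii), the second sum has norm $O(\norm\lambda_p)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemNoMoments}]
Choose $\phi_\alpha\in C_c^\infty((-\frac12,\frac12)^d)$, $|\alpha|\le K$, dual to the monomials of degree at most $K$. For a dyadic cube $R$, let $\Pi_Ra$ be the combination of the functions $\phi_\alpha((\cdot-c_R)/\ell(R))$ that has the same moments as $a$ up to order $K$. If $Q\in\D_k$ has ancestors $Q=Q_0\subset\dots\subset Q_k$, then $\norm{\Pi_{Q_m}a_Q}_{\ell(Q_m)}\lesssim2^{-m(d+1)}$ and
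$$a_Q=(a_Q-\Pi_{Q_0}a_Q)+\sum_{m=1}^k(\Pi_{Q_{m-1}}a_Q-\Pi_{Q_m}a_Q)+\Pi_{Q_k}a_Q.$$
Regrouping the absolutely convergent series, we write $V$ as a sum of cancellative atoms with coefficients bounded by a multiple of
$$b_j':=\sum_{m\ge0}2^{-m}E_jb_{j+m}\le2.$$
So it suffices to bound $\seq{b'}$. For $0<\nu\le1$, the inclusion $\ell^\nu\subset\ell^1$ gives
\begin{equation}\label{eqReverse}
E_jb_{j+m}\le2^{md(1/\nu-1)}(E_jb_{j+m}^\nu)^{1/\nu}.
\end{equation}

(ii) Choose $\nu<\min\{1,p\}$ with $d(1/\nu-1)<s$. As $b\le1$, we may decrease $\epsilon$ so that $\nu(1+\epsilon)<p$. Put $\lambda^*=M_{\nu(1+\epsilon)}\lambda$. Summing \rf{eqReverse} in $m$ we get $b_j'\lesssim(2^{-j(s-1)}\lambda^*)^{1+\epsilon}$. Hence
$$2^{j(s-1)}b_j'\lesssim\lambda^*\min\{\kappa_j,\kappa_j^{-\epsilon}\},\qquad\kappa_j=2^{j(s-1)}/\lambda^*.$$
The $\ell^q$ norm of this sequence is $O(\lambda^*)$, and $\norm{\lambda^*}_p\lesssim\norm\lambda_p$.

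(i) If $p>d/(d+1)$, Theorem \ref{theoAtoms}(a) applies directly. If $q=\infty$, it is enough that $b'$ is bounded and has bounded support. So assume $\kappa:=p/q\in(0,1)$. We use the stopping argument of Lenglart \cite{Lenglart}. Let
$$S=\sum_kb_k^q,\qquad S_m=\sum_jE_jb_{j+m}^q,\qquad G_j=\Big\{\sum_{k\le j}b_k^q\le\mu\Big\},$$
where $\mu\ge m+1$. The set $G_j$ is a union of cubes of $\D_j$, and $\sum_j\chi_{G_j}b_{j+m}^q\le\min\{S,2\mu\}$ because $b\le1$. Where $S\le\mu$ we have $S_m=\sum_jE_j(\chi_{G_j}b_{j+m}^q)$. Therefore
$$|\{S_m>\mu\}|\le|\{S>\mu\}|+\frac1\mu\int\min\{S,2\mu\}.$$
Integrating against $\mu^{\kappa-1}d\mu$ gives $\int S_m^\kappa\lesssim(m+1)^\kappa+\int S^\kappa$. By \rf{eqReverse} with $\nu=q$, or by Jensen's inequality if $q\ge1$,
$$\seq{(2^{-m}E_jb_{j+m})_j}\lesssim2^{-m(1-d(1/q-1)_+)}\big((m+1)^{1/q}+\seq b\big).$$
This decays geometrically in $m$ because $q>d/(d+1)$.
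\end{proof}

\section{Arbitrary open sets}\label{secArbitrary}
Here we prove sufficiency in Theorem \ref{theoArbitrary}. Since $p,q\ge1$, atoms need no cancellation.

Suppose first that $\F\subset C^{0,1}$. For these indices $DW$ is bounded and uniformly continuous, and $|D\Phi^{-1}|\le L$ in $\Omega_1$. Then $\Phi$ is bi-Lipschitz on the $\varepsilon$-neighborhood of $\Omega_1$ for small $\varepsilon$. For nearby pairs of points this follows from the continuity of $D\Phi$, and for distant pairs from comparison with $f$. The neighborhood is regular, so we apply \rf{eqGoal} there and restrict.

In the remaining cases $1\le s<2$. We put
$$\tau_j:=\sum_{k\le j}2^{k-j}\delta_k^*,$$
so that $\seq\tau\lesssim\seq\delta$, $\varphi_j\lesssim\tau_j$, $\tau_{j-1}\le2\tau_j$, and $\tau_0\ge1$ in $\Omega_1$. We say that a sequence $b$ is \emph{slowly varying} if $b_j(x)\lesssim_Cb_j(x')$ whenever $|x-x'|\le C2^{-j}$. By \rf{eqSlow} this holds for $\delta^*$ and $\tau$, and likewise for $(M_rb_j)_j$ if each $b_j$ is constant on the cubes of $\D_j$. The next lemma replaces \rf{eqTransfer}.

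\begin{lemma}\label{lemTransport}
Let $b$ be slowly varying. Put $b^f_P=\sup_{X_P}b_j$ for active $P\in\D_j$, and $b^f_P=0$ otherwise. Then $\seq{b^f}\lesssim\seq b$.
\end{lemma}

\begin{proof}
Let $S$ and $S^f$ be the $\ell^q$ norms of $(2^{j(s-1)}b_j)_j$ and $(2^{j(s-1)}b^f_j)_j$. If $S^f(y)>\mu$, then for some $k$ the generations $j\le k$ already contribute more than $\mu$, and the cube $P\in\D_k$ containing $y$ is active. Pick $x\in X_P$. For $j\le k$ we have $b_j^f(y)\lesssim b_j$ throughout $B(x,2^{-k})$. Hence $B(x,2^{-k})\subset\{S>\mu/C\}$ and $|y-f(x)|\lesssim2^{-k}$.

Select a disjoint Vitali subfamily $B(x_i,r_i)$ of these balls. Since $f$ is Lipschitz, the balls $B(f(x_i),Cr_i)$ cover $\{S^f>\mu\}$. Thus $|\{S^f>\mu\}|\lesssim|\{S>\mu/C\}|$.
\end{proof}

\subsection{Smoothness below $1+1/p$}
Let $1\le s<1+1/p$, and run the construction of Section \ref{secLocal} with $C_0=2L$. Without regularity, $W_j$ may be far from $w$, or it may have a bad differential. We say that $x\in\Omega_1$ is \emph{$j$-accurate} if $|W_j(x)-w(x)|\le t$. Let $Y_j$ be the set of $j$-accurate points at which
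$$|DW_j(x)|>\frac{3L}2\qquad\mbox{or}\qquad\min_{|\xi|=1}|D\Phi_j(x)\xi|<\frac2{3L},$$
and let $\zeta_j$ be the indicator function of the union of the cubes of $\D_j$ that meet $Y_j$. Each of the two obstructions is handled by one lemma.

\begin{lemma}\label{lemPacking}
We have $\seq\zeta<\infty$.
\end{lemma}

\begin{lemma}\label{lemCutoff}
Let $\beta_j$ be $C^K$ functions with $\norm{\beta_j}_{2^{-j}}\lesssim1$, and let $e=(e_R)$ satisfy $\seq e<\infty$. Assume that $\sum_{k>j}2^{-k}e_k(y)>2^{1-j}$ whenever $y\in\Omega_2$ and $\beta_j(y)\ne0$. Then $\sum_j\beta_j\in\F(\Omega_2)$.
\end{lemma}

\begin{proof}[Proof that $v\in\F(\Omega_2)$]
We split the sum \rf{eqGlue}, ignoring the finitely many terms of generation $0$.

Suppose that $X_P$ contains a $j$-accurate point $x$. If $x\notin Y_j$ and $\tau_j(x)$ is small, then $x$ is $j$-good and $(j-1)$-good, and Lemma \ref{lemCompare} gives $\norm{z_P}_t\lesssim\tau_j(x)$. Otherwise $\norm{z_P}_t\lesssim1\lesssim\tau_j(x)+\zeta_j(x)$. By Lemmata \ref{lemPacking} and \ref{lemTransport}, applied to $b_j=\tau_j+M_r\zeta_j$, these terms add up to a function in $\F$.

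Let $\beta_j$ be the sum of the remaining $z_P$ with $P\in\D_j$. If $\beta_j(f(x))\ne0$, then $x$ is not $j$-accurate, and \rf{eqTail} gives
$$2^{-j}<C\sum_{k>j}2^{-k}\delta_k^*(x)\le C\sum_{k>j}2^{-k}(\delta^*)^f_k(f(x)).$$
So Lemma \ref{lemCutoff} applies with $e=2C(\delta^*)^f$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemPacking}]
The case $s=1$, $q=\infty$ is trivial. Otherwise let $\gamma=\frac12(1/p+1-s)$ if $s>1$, and $\gamma=1/(2\max\{p,q\})$ if $s=1$. Let $\eta_1\in(0,1)$ be small. For $x\in Y_k$, let $l\le k$ be the largest index with
$$\tau_l(x)\ge\eta_12^{-\gamma(k-l)},$$
which exists because $\tau_0\ge1$. We then write $x\in Y_{l,m}$, where $m=k-l$. Let $G_{l,m}$ and $Z_{l,m}$ be the unions of the cubes of $\D_l$ and of $\D_{l+m}$, respectively, that meet $Y_{l,m}$. Then $Z_{l,m}\subset G_{l,m}$ and $\chi_{G_{l,m}}\lesssim2^{\gamma m}\tau_l$. We claim that
\begin{equation}\label{eqDensity}
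|Z_{l,m}\cap R|\lesssim2^{-m}|R|\qquad\mbox{for }R\in\D_l.
\end{equation}

We may assume $m\ge1$. For $x\in Y_{l,m}$, the maximality of $l$ gives $\tau_l(x)\le2\tau_{l+1}(x)\le2\eta_1$ and $\sum_{l<i\le k}\delta_i^*(x)\lesssim\eta_1$. Moreover $|\Delta_iW(x)-\Delta_iW(x')|\lesssim(\delta_i^*(x)+\delta_i^*(x'))|x-x'|$. Let $A=(A',A'')=DW_l(c_R)$. If $\eta_1$ is small enough, then all $x,x'\in Y_{l,m}\cap R$ satisfy
$$|DW_k(x)-A|\le\frac1{20L},\qquad|w(x)-w(x')-A(x-x')|\le\frac{|x-x'|}{20L}+2^{1-k},$$
where we have used that both points are $k$-accurate.

By the definition of $Y_k$, there is a unit vector $\xi$ such that either $|A\xi|=|A|\ge1.4L$, or $|A|<1.4L$ and $|A'\xi|\le0.75/L$. Suppose that $x-x'=h\xi+\xi'$ with $|\xi'|\le2^{-k}$. In the first case the Lipschitz bound for $w$ forces $|h|\lesssim2^{-k}$. In the second case the Lipschitz bound for $f^{-1}$ does the same. We can cover $R$ by $O(2^{m(d-1)})$ tubes of width $2^{-k}$ parallel to $\xi$, and each of them meets $Y_{l,m}\cap R$ in a set of diameter $O(2^{-k})$. This proves \rf{eqDensity}.

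Next we show that, for fixed $m$,
\begin{equation}\label{eqGain}
2^{m(s-1)}\seq{(\chi_{Z_{l,m}})_l}\lesssim2^{-2\gamma m}\seq{(\chi_{G_{l,m}})_l}.
\end{equation}
For $s>1$ this follows from \rf{eqSets} and \rf{eqDensity}. For $s=1$ let $\kappa=p/q$ and
$$n_l=\sum_{i\le l}\chi_{G_{i,m}},\qquad n=\sum_l\chi_{G_{l,m}},\qquad n'=\sum_l\chi_{Z_{l,m}},\qquad I=\sum_l\chi_{Z_{l,m}}n_l^{\kappa-1}.$$
As $n_l$ is constant on the cubes of $\D_l$, \rf{eqDensity} gives
$$\int I\lesssim2^{-m}\int\sum_l\chi_{G_{l,m}}n_l^{\kappa-1}\lesssim2^{-m}\int n^\kappa.$$
If $\kappa\ge1$, then $(n')^\kappa\lesssim I$. If $\kappa<1$, then $(n')^\kappa\le I^\kappa n^{\kappa(1-\kappa)}$ and we use H\"older's inequality. In both cases $\int(n')^\kappa\lesssim2^{-m\min\{1,\kappa\}}\int n^\kappa$, which is \rf{eqGain}.

Finally $\zeta_k\le\sum_{m\le k}\chi_{Z_{k-m,m}}$, so $\seq\zeta\lesssim\sum_m2^{-2\gamma m}2^{\gamma m}\seq\tau<\infty$.
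\end{proof}

\begin{proof}[Proof of Lemma \ref{lemCutoff}]
We share the amount $\ell(R)e_R$ among the generations coarser than $R$, serving the finest first. For $R\in\D_k$ and $j<k$ define $\alpha_{j,R}\ge0$, by induction on $k$ and then for decreasing $j$, by
$$\alpha_{j,R}=\min\Big\{2^{-j}-\sum_{R'\supsetneq R}\alpha_{j,R'},\ \ \ell(R)e_R-\sum_{j<i<k}\alpha_{i,R}\Big\},$$
with $\alpha_{j,R}=0$ if $\ell(R)\ge2^{-j}$. Then $\sum_j\alpha_{j,R}\le\ell(R)e_R$, and $\sum_{R\ni y}\alpha_{j,R}\le2^{-j}$ for every $y$. If the last inequality is strict, then the second entry attains the minimum for every $R\ni y$ with $\ell(R)<2^{-j}$. In that case
$$\sum_{k>j}2^{-k}e_k(y)=\sum_{i\ge j}\sum_{R\ni y,\ \ell(R)<2^{-j}}\alpha_{i,R}\le2^{1-j}.$$
Hence $\sum_{R\ni y}\alpha_{j,R}=2^{-j}$ whenever $y\in\Omega_2$ and $\beta_j(y)\ne0$.

Take standard bumps $\chi_R\le\phi_R\le\chi_{2R}$, and a smooth $\Theta:\R\to[0,1]$ that vanishes on $(-\infty,0]$ and equals $1$ on $[1,\infty)$. Put
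$$h_{j,k}=2^j\sum_{\ell(R)\ge2^{-k}}\alpha_{j,R}\phi_R,\qquad H_k=\sum_{j<k}\beta_j\,\Theta(h_{j,k}).$$
The functions $H_k$ converge pointwise and boundedly to a function $H$ that equals $\sum\beta_j$ in $\Omega_2$. Since $h_{j,j}=0$,
$$H_k-H_{k-1}=\sum_{R\in\D_k}\phi_R\sum_{j<k}\alpha_{j,R}\,2^j\beta_j\int_0^1\Theta'\big(\sigma h_{j,k}+(1-\sigma)h_{j,k-1}\big)\,d\sigma.$$
From $2^j\alpha_{j,R}\le1$ we get $|\nabla^ih_{j,k}|\lesssim2^{ki}$ for $1\le i\le K$, and also $|\nabla^i(2^j\beta_j)|\lesssim2^{ki}$ for $0\le i\le K$. So the term indexed by $R$ is a bounded multiple of $e_R$ times an atom. Thus $H\in\F$.
\end{proof}

\subsection{The endpoint on the line}
The only case left is $d=1$ and $s=1+1/p<2$. Choose $r\in(1/s,1)$ and let $b_Q=\sup_Q(\tau_j+T_j)$ for $Q\in\D_j$. By \rf{eqSlow}, $b_j\lesssim\tau_j+\sum_{k>j}2^{(k-j)(1/r-1)}\delta_k^*$, so $\seq b<\infty$. Put $b_j^*=M_rb_j$. For $x,x'\in\Omega_1$ with $|x-x'|\lesssim t$ and $A=DW_j(x)$, \rf{eqTail} gives
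\begin{equation}\label{eqLine}
|w(x')-w(x)-A(x'-x)|\lesssim t\,b_j^*(x),\qquad|A-DW_{j-1}(x')|\lesssim b_j^*(x).
\end{equation}

Let $\varsigma$ be a bounded Lipschitz function on $\R^2$ that equals $A''/A'$ on the set $\mathcal A=\{|A|\le2L,\ |A'|\ge1/(2L)\}$. For each active $P\in\D_j$ pick $x_P\in X_P$ and redefine
$$V_P(y)=u(x_P)+\varsigma(DW_j(x_P))\,(y-f(x_P)).$$
Then \rf{eqCrude} and \rf{eqGlue} still hold. Apply \rf{eqLine} with $x=x_P$ and $x'=x_{P'}$, where $P'$ is a predecessor. The slopes of $V_P$ and $V_{P'}$ differ by $O(b_j^*(x))$. Their values at $f(x')$ differ by $O(t\,b_j^*(x))$. Indeed, for $A\in\mathcal A$ this is immediate from \rf{eqLine}, while for $A\notin\mathcal A$, \rf{eqLine} and the Lipschitz bounds force $|x-x'|\lesssim t\,b_j^*(x)$. Hence $\norm{z_P}_t\lesssim b_j^*(x_P)$ for $j\ge1$, and Lemma \ref{lemTransport} finishes the proof.

\section{Counterexamples}\label{secExamples}

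\subsection{Proof of Theorem \ref{theoRegular}: necessity}
Let $\omega\in C_c^\infty(B(0,1))$ be nonzero with vanishing moments up to order $K$. Put $\psi^0=\omega$ if $d=1$, and $\psi^0=(\partial_2\omega,\omega,0,\dots,0)$ if $d\ge2$. Let $\gamma={\rm div}\,\psi^0$ and $\psi=\varepsilon\psi^0$. As $\varepsilon\to0$,
$$\int\gamma\circ(\id+\psi)=-\varepsilon\int\gamma^2+O(\varepsilon^2),$$
and for $d\ge2$ the first component of $(\id+\psi)^{-1}-\id$ has integral
$$-\int\psi_1\det(I+D\psi)=-\varepsilon^2\int(\partial_2\omega)^2+O(\varepsilon^3).$$
Fix $\varepsilon$ so that these integrals are nonzero and $|D\psi|\le1/2$.

After a dilation and a translation, $[0,1]^d\subset\Omega_1$. Given disjoint balls $B(x_i,\rho_i)$ in this cube, write $\vartheta^\#=\sum_i\rho_i\vartheta((\cdot-x_i)/\rho_i)$. Let $f=\id+\psi^\#$, a bi-Lipschitz map of $\Omega_1$ onto itself, and $g=\gamma^\#$. By Theorem \ref{theoAtoms}, $f,g\in\bF(\Omega_1)$ provided that
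\begin{equation}\label{eqSum}
\sum_i\rho_i^{\,d-(s-1)p}<\infty.
\end{equation}
Both $g\circ f$ and, if $d\ge2$, the first component of $f^{-1}-\id$ have the form $\vartheta^\#$ with $\vartheta\in C_c^\infty(B(0,1))$ and $\int\vartheta\ne0$. It suffices to choose the balls so that no such $\vartheta^\#$ belongs to $\F(\R^d)$.

Take $k^0\in C_c^\infty(B(0,1))$ with $\int k^0\ne0$ such that $k=\Delta^Kk^0$ equals $1$ in $B(0,1/2)$, and let $k_j=2^{jd}k(2^j\cdot)$. By the local means characterization \cite[Theorem 1.10]{Triebel}, $(2^{js}k_j*H)_{j\ge1}\in L^p(\ell^q)$ for all $H\in\F$. If
\begin{equation}\label{eqScale}
|x-x_i|\ge\rho_i\qquad\mbox{and}\qquad4|x-x_i|<2^{-j}\le8|x-x_i|,
\end{equation}
then the $i$-th ball contributes exactly $2^{jd}\rho_i^{d+1}\int\vartheta$ to $k_j*\vartheta^\#(x)$, and $B(x,2^{-j})\subset B(x_i,9|x-x_i|)$.

\medskip\noindent\emph{The case $1<s\le d/p-d$.} Here $\kappa=d-(s-1)p\in(0,d)$. For $i\ge i_0$ let $\rho_i^\kappa=R_i^d=1/(i\log^2i)$. If $i_0$ is large, we can place disjoint balls $B(x_i,R_i)$ in the unit cube, and \rf{eqSum} holds. For $\rho_i\le|x-x_i|\le R_i/9$ and $j$ as in \rf{eqScale}, no other ball contributes. Since $(d+s)p\le d$,
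$$|2^{js}k_j*\vartheta^\#(x)|^p\gtrsim\rho_i^{(d+1)p}|x-x_i|^{-(d+s)p}\ge\rho_i^\kappa|x-x_i|^{-d}.$$
The integral over this annulus is at least a multiple of $\rho_i^\kappa\log(R_i/9\rho_i)\approx1/(i\log i)$, and the sum over $i$ diverges.

\medskip\noindent\emph{The case $s=1$, $q\le d/(d+1)$.} For $n\ge n_0$ choose integers $m_n$ with $2^{m_nd}\approx n\log^2n$. Choose powers of two $R_n\le1$ and $r_n=2^{-m_n}R_n$ with $R_{n+1}\le c\,2^{-m_nd}r_n$, where $c$ is small. The balls of the $n$-th family have radius $r_n$ and are centered at the centers of the dyadic cubes of side $R_n$ in $[0,1)^d$. We discard a ball if its center is within $2r_l$ of a center of an earlier family $l$. The remaining balls are disjoint, so \rf{eqSum} holds.

Let $E$ be the set of points of $[0,1)^d$ at distance at least $3r_n$ from all centers of the $n$-th family, for every $n$. If $n_0$ is large, then $|E|\ge1-C\sum2^{-m_nd}>0$. Let $d_n(x)$ be the distance from $x$ to the center $x_i$ of its dyadic cube of side $R_n$. Suppose that $x\in E$ and $d_n(x)\le R_n/18$, and let $j$ be as in \rf{eqScale}. The ball at $x_i$ has not been discarded, and $B(x,2^{-j})$ meets no other ball of the families $l\le n$. The later families contribute $O(r_{n+1})$, which is negligible compared with $2^{jd}r_n^{d+1}\ge2^{-m_nd}r_n$. Hence
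$$|2^jk_j*\vartheta^\#(x)|^q\gtrsim(r_n/d_n(x))^{(d+1)q}\ge(r_n/d_n(x))^d,$$
and different values of $n$ give different values of $j$.

On each dyadic cube of side $r_n$, let $X_n$ be the infimum of the function $(r_n/d_n)^d\chi_{\{3r_n\le d_n\le R_n/18\}}$. The $X_n$ depend on disjoint blocks of binary digits, so they are independent on $[0,1)^d$. They take values in $[0,1]$, and $\sum\int X_n\gtrsim\sum m_n2^{-m_nd}=\infty$. By Kolmogorov's three-series theorem, $\sum X_n=\infty$ almost everywhere. Thus $\sum_j|2^jk_j*\vartheta^\#|^q=\infty$ almost everywhere in $E$. \qed

\subsection{Proof of Theorem \ref{theoArbitrary}: necessity}
Now $d\ge2$, $p,q\ge1$ and $b:=1+d/p-s\in[0,(d-1)/p]$, with $p>1$ if $b=0$. The idea is that the orthogonal projection onto a hyperplane is smooth and is bi-Lipschitz on any Lipschitz graph, while its inverse is as rough as the graph.

Write $x=(x',x_d)$. We use the trace theorem $\F(\R^d)\to B^{s-1/p}_{p,p}(\R^{d-1})$, see \cite[Section 2.7.2]{TriebelI}. We also use that, by Theorem \ref{theoAtoms}(b), every measure $\mu$ satisfies
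\begin{equation}\label{eqMeasure}
\norm{\nabla^i\Delta_jH}_{L^p(\mu)}\lesssim t^{1-b-i}\sup_x\mu(B(x,t))^{1/p}\norm H_{\F},\qquad i\le2.
\end{equation}
Fix disjoint balls $B_n\subset B(0,1)$, $n\ge1$, centered on $\{x_d=0\}$. Let $\chi_0$ be a smooth bump, in $\R$ or in $\R^d$, that equals $1$ for $|x|\le1/2$ and vanishes for $|x|\ge1$.

\medskip\noindent\emph{Step 1: rough graphs.} We find a linear map $G_0$ and, for each $n$, a finite union $\Sigma_n\Subset B_n$ of horizontal $(d-1)$-discs, a function $\phi_n\in C_c^\infty(B_n)$ and a map $G_n\in C_c^\infty(B_n;\R^d)$ such that:
\begin{enumerate}[(i)]
\item $|\nabla\phi_n|\le1/3$ and $\norm{G_n}_{\F}\le2^{-n}$;
\item $(G_0+G_n)(y+\phi_n(y)e_d)=y$ for $y\in\Sigma_n$;
\item every $H\in\F$ whose trace on $\Sigma_n$ is $\phi_n$ has norm at least $n$.
\end{enumerate}

If $s>1+1/p$ or $(s,p)=(2,1)$, take $G_0(x)=(x',0)$, $G_n=0$, and a single disc $\Sigma_n\subset\{x_d=0\}$. By the trace theorem, we only need smooth functions supported in $\frac12\Sigma_n$ with bounded gradient and arbitrarily large $B^{s-1/p}_{p,p}$ norm. If $s-1/p>1$, localize $h\sin(x_1/h)$ and let $h\to0$. For $B^1_{1,1}$, localize and mollify the primitive of a bounded periodic function $a(x_1)$ with $\sum_l|\widehat a(2^l)|=\infty$. Such a function exists by Banach's theorem on lacunary Fourier coefficients.

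If $s=1+1/p$ and $p>1$, take $G_0=\id$. Fix $\beta\in C_c^\infty(B_n)$ equal to $1$ near a closed vertical cylinder, and let $\Sigma_n$ consist of its sections at $k$ heights $\lambda_1,\dots,\lambda_k$. Put
$$G_n=-\beta\sum_{i=1}^k(x_d-\lambda_i)\chi(x_d-\lambda_i)\,e_d,\qquad\chi=\frac1J\sum_{l=l_0+1}^{l_0+J}\chi_0(2^l\cdot),$$
with $l_0$ so large that the $k$ terms have disjoint supports. Splitting into atoms and using \rf{eqSets}, we get $\norm{G_n}_{\F}^p\lesssim_\beta kJ^{1-p}$. Let $\phi_n=c\,h\sin(\pi x_1/h)\beta$, with $c=c(\beta)$ small. Then (i) and (ii) hold if $J$ is large and $h$ is then taken small.

Let $\mu$ be surface measure on the $k$ hyperplanes. For $h$ below their mutual distances, $\mu(B(x,t))\lesssim t^{d-1}(1+t/h)$. By \rf{eqMeasure} and $s<2$, the second difference of $H$ with step $he_1$ has $L^p(\mu)$ norm at most a multiple of
$$\Big(\sum_{t\le h}t+\sum_{t>h}h^{2-1/p}t^{s-2}\Big)\norm H_{\F}\lesssim h\norm H_{\F},$$
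where the sums run over dyadic $t$ and the constant is independent of $k$. If $H=\phi_n$ on $\Sigma_n$, the same norm is at least $c'hk^{1/p}$, where $c'$ depends only on $\beta$ and the cylinder. So (iii) holds if $k$ was chosen large at the outset.

\medskip\noindent\emph{Step 2: passing to an open set.} The map $\Gamma=\id+\sum_n\phi_ne_d$ is a bi-Lipschitz map of $\R^d$ that preserves each $B_n$ and is smooth in it. Let $f=\Gamma^{-1}$.

Fix $n$. For small $\varepsilon$, let $\mathcal Z$ be the set of $z\in\Sigma_n$ with $z'\in\varepsilon\Z^{d-1}$, and let $O_\varepsilon=\bigcup_{z\in\mathcal Z}B(z,\rho)$. The radius $\rho$ and a cutoff $\chi_\varepsilon$ are chosen as follows:
\begin{align*}
b>0:&\qquad\rho^b=\varepsilon^{(d-1)/p}/|\log\varepsilon|,&&\chi_\varepsilon=\chi_0(\cdot/4\rho);\\
b=0:&\qquad\rho=2^{-J-3}\varepsilon,&&\chi_\varepsilon=\frac1J\sum_{l=2}^{J+1}\chi_0(2^l\cdot/\varepsilon).
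\end{align*}
In the second line $J=J(\varepsilon)$ is so large that $\varepsilon^{(1-d)/p}J^{1/p-1}\le\varepsilon$. In both cases $\rho=o(\varepsilon)$, and $\chi_\varepsilon$ equals $1$ in $B(0,2\rho)$ and vanishes outside $B(0,\varepsilon/4)$. Put
$$\mathcal C_\varepsilon=(f-G_0-G_n)\sum_{z\in\mathcal Z}\chi_\varepsilon(\cdot-\Gamma(z)).$$
The terms have disjoint supports in $B_n$, and $G_0+G_n+\mathcal C_\varepsilon=f$ in $\Gamma(O_\varepsilon)$. By (ii), the smooth factor $f-G_0-G_n$ vanishes at each $\Gamma(z)$, so its product with a bump centered there is a bounded multiple of an atom. By \rf{eqSets}, $\norm{\mathcal C_\varepsilon}_{\F}$ is $O_n(\varepsilon^{(1-d)/p}\rho^b)$ if $b>0$, and $O_n(\varepsilon^{(1-d)/p}J^{1/p-1})$ if $b=0$. Thus $\norm{\mathcal C_\varepsilon}_{\F}\to0$.

We claim that $\liminf_{\varepsilon\to0}\norm{\phi_n}_{\F(O_\varepsilon)}\ge cn$, with $c$ independent of $n$. Let $\mu_\varepsilon$ be the multiple of Lebesgue measure on $O_\varepsilon$ that gives mass $\varepsilon^{d-1}$ to each ball. These measures converge weakly to the surface measure $\mu_0$ of $\Sigma_n$. We have $\mu_\varepsilon(B(x,t))\lesssim_nt^{d-1}$ for $t\ge\varepsilon$, and for $t<\varepsilon$
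$$\mu_\varepsilon(B(x,t))\lesssim\varepsilon^{d-1}\min\{1,(t/\rho)^d\}\le\varepsilon^{d-1}(t/\rho)^{bp}.$$
So \rf{eqMeasure} and the choice of $\rho$ give, uniformly in $\varepsilon$,
\begin{equation}\label{eqUniform}
\norm{\Delta_jH}_{L^p(\mu_\varepsilon)}\lesssim_n(j+1)2^{-j}\norm H_{\F}.
\end{equation}
Suppose that $H_\varepsilon=\phi_n$ in $O_\varepsilon$ and $\norm{H_\varepsilon}_{\F}\le M$ along a sequence $\varepsilon\to0$. A subsequence converges in $L^1_{\rm loc}$ to some $H$ with $\norm H_{\F}\lesssim M$, and $\Delta_jH_\varepsilon\to\Delta_jH$ locally uniformly for each $j$. By \rf{eqUniform}, for every continuous $\varphi$,
$$\int\varphi\phi_n\,d\mu_0=\lim_{\varepsilon\to0}\sum_j\int\varphi\,\Delta_jH_\varepsilon\,d\mu_\varepsilon=\sum_j\int\varphi\,\Delta_jH\,d\mu_0.$$
So the trace of $H$ on $\Sigma_n$ is $\phi_n$, and (iii) gives $M\gtrsim n$. This proves the claim.

For each $n$ choose $\varepsilon$ so that the corresponding $O^n$ and $\mathcal C^n$ satisfy $\norm{\mathcal C^n}_{\F}\le2^{-n}$ and $\norm{\phi_n}_{\F(O^n)}\ge cn/2$. Let $\Omega_2=\bigcup O^n$ and $\Omega_1=\Gamma(\Omega_2)$. In $\Omega_1$ we have $f=G_0+\sum_n(G_n+\mathcal C^n)$, so $f\in\bF(\Omega_1)$. But $f^{-1}-\id=\phi_ne_d$ in $O^n$, so $f^{-1}\notin\F(\Omega_2)$. \qed

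\begin{remark}\label{remConnected}
Each of these examples gives a connected one in $\R^{d+1}$ with the same indices. Let $\zeta:\R\to[0,1]$ be smooth, equal to $0$ for $h\le0$ and to $1$ for $h\ge1$. As $f-\id$ is bounded and $\frac12$-Lipschitz, the map $\widetilde f(x,h)=(x+\zeta(h)(f(x)-x),h)$ is bi-Lipschitz. Consider it on the domain
$$\big(\Omega_1\times(-1,2)\big)\cup\big(B(0,1)\times(-1,0)\big).$$
By Theorem \ref{theoAtoms} and Minkowski's inequality, tensoring with a test function of $h$ and integrating against one both preserve $\F$. The first fact shows that $\widetilde f$ belongs to $\F$ on this domain. The second, with a test function supported in $(1,2)$, shows that $\widetilde f^{-1}$ does not belong to $\F$ on its image. Hence \rf{eqInv} fails in some bounded domain of $\R^d$ whenever $1+1/p\le s<1+(d-1)/p$.
\end{remark}

\begin{thebibliography}{BMS10}

\bibitem[AH96]{AH} D. R. Adams and L. I. Hedberg. {\em Function spaces and potential theory}. Springer, 1996.

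\bibitem[Ali86]{Alinhac} S. Alinhac. Paracomposition et op\'erateurs paradiff\'erentiels. {\em Comm. Partial Differential Equations}, 11:87--121, 1986.

\bibitem[APS19]{APS} K. Astala, M. Prats, and E. Saksman. Global smoothness of quasiconformal mappings in the Triebel-Lizorkin scale. arXiv:1901.07844.

\bibitem[BG73]{BG} Yu. A. Brudnyi and M. I. Ganzburg. On an extremal problem for polynomials in $n$ variables. {\em Math. USSR Izv.}, 7:345--356, 1973.

\bibitem[BM91]{BourdaudMeyer} G. Bourdaud and Y. Meyer. Fonctions qui op\`erent sur les espaces de Sobolev. {\em J. Funct. Anal.}, 97:351--360, 1991.

\bibitem[BM01]{BrezisMironescu} H. Brezis and P. Mironescu. Gagliardo-Nirenberg, composition and products in fractional Sobolev spaces. {\em J. Evol. Equ.}, 1:387--404, 2001.

\bibitem[BMS10]{BMS} G. Bourdaud, M. Moussai, and W. Sickel. Composition operators on Lizorkin-Triebel spaces. {\em J. Funct. Anal.}, 259:1098--1128, 2010.

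\bibitem[Bon81]{Bony} J.-M. Bony. Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires. {\em Ann. Sci. \'Ecole Norm. Sup.}, 14:209--246, 1981.

\bibitem[CHK15]{CHK} D. Campbell, S. Hencl, and F. Konopeck\'y. The weak inverse mapping theorem. {\em Z. Anal. Anwend.}, 34:321--342, 2015.

\bibitem[FJ90]{FJ} M. Frazier and B. Jawerth. A discrete transform and decompositions of distribution spaces. {\em J. Funct. Anal.}, 93:34--170, 1990.

\bibitem[IKT13]{IKT} H. Inci, T. Kappeler, and P. Topalov. On the regularity of the composition of diffeomorphisms. {\em Mem. Amer. Math. Soc.}, 226, 2013.

\bibitem[Len77]{Lenglart} E. Lenglart. Relation de domination entre deux processus. {\em Ann. Inst. H. Poincar\'e Sect. B}, 13:171--179, 1977.

\bibitem[MN95]{MN} V. Maz'ya and Yu. Netrusov. Some counterexamples for the theory of Sobolev spaces on bad domains. {\em Potential Anal.}, 4:47--65, 1995.

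\bibitem[MRS19]{MRS} A. Molchanova, T. Roskovec, and F. Soudsk\'y. Regularity of the inverse mapping in Banach function spaces. arXiv:1901.01878.

\bibitem[Pra20]{Prats} M. Prats. Triebel-Lizorkin regularity and bi-Lipschitz maps: composition operator and inverse function regularity. arXiv:2007.10070.

\bibitem[RS96]{RS} T. Runst and W. Sickel. {\em Sobolev spaces of fractional order, Nemytskij operators, and nonlinear partial differential equations}. De Gruyter, 1996.

\bibitem[Shv06]{Shvartsman} P. Shvartsman. Local approximations and intrinsic characterizations of spaces of smooth functions on regular subsets of $\R^n$. {\em Math. Nachr.}, 279:1212--1241, 2006.

\bibitem[Tri83]{TriebelI} H. Triebel. {\em Theory of function spaces}. Birkh\"auser, 1983.

\bibitem[Tri06]{Triebel} H. Triebel. {\em Theory of function spaces III}. Birkh\"auser, 2006.

\end{thebibliography}
\end{document}
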